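\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stein fibrations with Liouville fibres]{Pseudoconvexity of the base of a Stein fibration with Liouville fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a holomorphic submersion of a Stein manifold onto a domain $Y$ in a complex manifold. Suppose that the fibres are connected and carry no nonconstant plurisubharmonic function which is bounded above. We prove that $Y$ is locally Stein wherever its boundary is Lipschitz. No group action or local triviality is assumed. It follows that a Lipschitz domain in a Stein manifold is good in the sense of L\'arusson if and only if it is Stein. The main step is a Harnack inequality for the Robin constants of the slices of $Y$, which requires no boundary regularity.
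\end{abstract}

\maketitle

\section{Introduction}

How the Stein property passes between the base, the fibre and the total space of a holomorphic fibration is a classical question. Serre's problem concerns the passage from the base and the fibre to the total space. In the opposite direction, Matsushima and Morimoto \cite{MM} proved the following

\begin{thm}\label{s1t0}
If the total space of a holomorphic principal bundle with reductive structure group is Stein, then so is its base.
\end{thm}

Pseudoconvexity also descends in the minimum principles of Kiselman \cite{Ki} and Loeb \cite{Lo}, and along bundles whose fibre is a Cousin group \cite[Lemma 6.1]{GMO}. In each of these results a group acting along the fibres is used to push functions down to the base. For the fibre $\C$ this is impossible, and Theorem \ref{s1t0} fails: $SL_2(\C)$ is a principal $\C$-bundle over $\C^2\setminus\{0\}$. In fact, by Jouanolou \cite{J}, every quasi-projective manifold is the base of an affine bundle with Stein total space.

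This led L\'arusson \cite{La} to call a complex manifold {\it good} if it is the image of a Stein manifold under an Oka map which is a homotopy equivalence, and to ask whether every domain in $\C^n$ is good. We refer to \cite{FL} for Oka manifolds and Oka maps. Behind this question lies a Levi problem: {\it which domains are bases of such fibrations, and must they be pseudoconvex when the boundary is a hypersurface?} We solve this problem for all domains with Lipschitz boundary, and for a much larger class of fibrations.

A complex manifold is called {\it Liouville} if it is connected and every plurisubharmonic function on it which is bounded above is constant. Connected complex Lie groups and connected Oka manifolds are Liouville, since any two points are joined by a chain of entire curves. By a {\it Liouville fibration} we mean a surjective holomorphic submersion all of whose fibres are Liouville. Our main theorem is

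\begin{thm}\label{s1t1}
Let $Y$ be a domain in a complex manifold, and suppose there is a Liouville fibration $\pi:X\to Y$ with $X$ Stein. If $\partial Y$ is Lipschitz near $p\in\partial Y$, then $p$ has a neighborhood $U$ such that $Y\cap U$ is Stein.
\end{thm}

Here Lipschitz means that near $p$, in suitable real coordinates, $Y$ is the region below the graph of a Lipschitz function. As a consequence we obtain

\begin{cor}\label{s1c1}
For a domain $Y$ with Lipschitz boundary in a Stein manifold, the following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is Stein;
\item[(ii)] $Y$ is good;
\item[(iii)] $Y$ is the base of a holomorphic fibre bundle with Liouville fibre and Stein total space;
\item[(iv)] $Y$ is the quotient of a Stein manifold by a free proper holomorphic action of a connected complex Lie group.
\end{enumerate}
\end{cor}

We also prove a result for arbitrary boundaries. For $Y\subset\C^2$ let $Y_w=\{z:(w,z)\in Y\}$.

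\begin{thm}\label{s1t2}
Let $Y\subset\C^2$ be a domain which is the base of a Liouville fibration with Stein total space, and let $W$ be its projection to the $w$-axis. If $\C\setminus Y_w$ is polar for all $w$ in a nonpolar subset of $W$, then it is polar for all $w\in W$ outside a polar set.
\end{thm}

Theorems \ref{s1t1} and \ref{s1t2} both come from a single inequality. Let $D(r)$ be the disc of radius $r$ about $0\in\C$. If $Y\subset\C^2$ is open and contains $\ol D(1)\times\ol D(6)$, define for $|w|\le 1$
\begin{equation}\label{robin}
\lambda(w)=-\log\capa\{1/z:\ z\in(\C\cup\{\infty\})\setminus Y_w\}\in[\log 6,\infty],
\end{equation}
where $\capa$ is the logarithmic capacity. This is the Robin constant of $Y_w$ at the origin. We call a probability measure $\mu$ on $\ol D(1/2)$ {\it $M$-regular} if $\int\log^+|w-w'|^{-1}d\mu(w')\le M$ for all $w\in\C$. Such a measure puts no mass on polar sets.

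\begin{thm}\label{s1t3}
Let $Y\subset \C^2$ be an open set containing $\ol D(1)\times\ol D(6)$, and let $\pi:X\to Y$ be a Liouville fibration with $m$-dimensional fibres and $X$ Stein. Let $\mu,\mu'$ be $M$-regular. If $\lambda\ge\Lambda$ almost everywhere for $\mu$, and $\lambda\le\lambda_0<\infty$ almost everywhere for $\mu'$, then
$$
\Lambda\le C\lambda_0,
$$
where $C$ depends only on $m$ and $M$.
\end{thm}

When $Y$ itself is Stein, Yamaguchi \cite{Y} proved that $\lambda$ is superharmonic, and Theorem \ref{s1t3} is then the weak Harnack inequality. Thus this consequence of Yamaguchi's theorem survives when only $X$ is Stein.

Since functions on $X$ cannot be pushed down to $Y$, we count them instead. We measure the size of a Bergman space by the singular values of its restriction to a fixed relatively compact set, as is done in the study of Kolmogorov widths (see \cite{BN}). By Berndtsson's positivity theorem \cite{Be}, in the form given by Guan and Zhou \cite{GZ}, products of these singular values vary log-plurisubharmonically. We compare the count on a slice $\{w=\mathrm{const}\}$ of $X$ with the count on the fibres of $\pi$. The unknown geometry of the fibres cancels in this comparison, and what remains is the Robin constant.

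\begin{rem}\label{s1r1}
Theorem \ref{s1t1} applies to the complement of a closed ball in $\C^n$, $n\ge2$, which is an Oka manifold by Kusakabe \cite{Ku}. It also applies to
$$
\Omega=\{[v]\in\mathbb{CP}^3:\ |v_0|^2+|v_1|^2>|v_2|^2+|v_3|^2\},
$$
whose Levi form is indefinite. So neither is the base of a Liouville fibration with Stein total space. Coverings of Stein manifolds are Stein \cite{St}, so the same holds for the compact threefolds $N=\Omega/\Gamma$, where $\Gamma\subset Sp(1,1)$ is a torsion free cocompact lattice.
\end{rem}

\begin{rem}
The Liouville condition cannot be dropped. For small $\e$ the Grauert tube $\{(x,y)\in N\times\ol N: d(x,y)<\e\}$ is Stein, and its pullback to $\Omega$ submerses onto $\Omega$ with fibres diffeomorphic to balls. Some condition on $\partial Y$ is also needed, as $\C^2\setminus\{0\}$ shows. For arbitrary boundaries we do not obtain a characterization. However, Theorem \ref{s1t2} excludes $\C^2\setminus(E_1\times E_2)$ for any nonpolar compact sets $E_1,E_2\subset\C$, and hence the complement of a square in $\mathbb R^2$.
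\end{rem}

\begin{rem}\label{reduction}
Replacing $X$ by $X\times\C$, we may assume from now on that $m\ge1$. We will also use the following fact without comment. If $f:X\to Z$ is a holomorphic submersion, $X$ is Stein, and $Z'\subset Z$ is a locally closed Stein submanifold, then $f^{-1}(Z')$ is Stein, because it is a closed submanifold of $X\times Z'$.
\end{rem}

\section{Restriction operators}

For a complex manifold $S$, let $A^2(S)$ be the Hilbert space of square integrable holomorphic forms of top degree. The norm is normalized so that in coordinates it is the Lebesgue $L^2$ norm of the coefficient. For a compact operator $R$ between Hilbert spaces, let $s_1(R)\ge s_2(R)\ge\cdots$ be its singular values. Recall that for any vectors $f_\nu$ and $\xi_\nu$,
\begin{equation}\label{hadamard}
\left|\det\left(\langle Rf_\nu,\xi_{\nu'}\rangle\right)_{\nu,\nu'\le N}\right|\le\prod_{\nu=1}^Ns_\nu(R)\,\|f_\nu\|\,\|\xi_\nu\|.
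\end{equation}

We need the following case of the Ohsawa--Takegoshi theorem with optimal constant, due to B\l ocki \cite{Bl} and Guan--Zhou \cite[Theorem 2.2]{GZ}.

\begin{prop}\label{OT}
Let $S$ be a Stein manifold, let $\zeta$ be a holomorphic function on $S$ with $d\zeta\ne0$ on $S_0=\{\zeta=0\}$, and let $h,\psi$ be pluriharmonic functions on $S$ with $|\zeta|<e^h$. For every holomorphic form $f$ of top degree on $S_0$ for which the right side below is finite, there is a holomorphic form $F$ of top degree on $S$ such that $F=d\zeta\wedge f$ along $S_0$ and
$$
\int_S|F|^2e^{-\psi}\le\pi\int_{S_0}|f|^2e^{2h-\psi}.
$$
\end{prop}

The next lemma is a form of Berndtsson's theorem \cite{Be}. The proof is the one given for the Bergman kernel in \cite{GZ}, applied to a determinant.

\begin{lem}\label{variation}
Let $K$ be Stein, let $p:K\to\C^d$ be a holomorphic submersion with fibres $K_t$, and let $U\subset\C^d$ be a domain. Let $\phi_l:U\times W_l\to K$ be finitely many open holomorphic embeddings with $p\circ\phi_l(t,x)=t$, and let $W_l'\Subset W_l$ be open. Define
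$$
R_t:A^2(K_t)\to\bigoplus_lA^2(W_l'),\qquad R_tf=(\phi_l(t,\cdot)^*f)_l.
$$
Then for each $N$, the function $\Phi(t)=\sum_{\nu\le N}\log s_\nu(R_t)$ is plurisubharmonic on $U$ or identically $-\infty$.
\end{lem}

\begin{proof}
Let $t_i\to t$ with $\Phi(t_i)>-\infty$, and let $f_{1,i},\dots,f_{N,i}$ be the first $N$ unit singular vectors of $R_{t_i}$. By Montel's theorem in product charts for $p$, along a subsequence $f_{\nu,i}$ converges locally uniformly to a form $f_\nu$ on $K_t$. We have $\|f_\nu\|\le1$ by Fatou's lemma, and $R_{t_i}f_{\nu,i}\to R_tf_\nu$. Hence along this subsequence
$$
e^{\Phi(t_i)}\to\|R_tf_1\wedge\dots\wedge R_tf_N\|\le e^{\Phi(t)}.
$$
So $\Phi$ is upper semicontinuous.

Now let $\Delta\Subset U$ be a disc in a complex line, with center $t_0$ and $\Phi(t_0)>-\infty$. Choose orthonormal systems $f_\nu$ and $\xi_\nu$ with $R_{t_0}f_\nu=s_\nu(R_{t_0})\xi_\nu$. Apply Proposition \ref{OT} on $p^{-1}(\Delta)$, with $\psi=0$ and $e^h$ equal to the radius of $\Delta$. This extends $f_\nu$ to a holomorphic family $F_{\nu,t}$ such that the mean of $\|F_{\nu,t}\|^2$ over $\Delta$ is at most $1$. The mean of $\log\|F_{\nu,t}\|$ is then at most $0$. The function $\det\langle R_tF_{\nu,t},\xi_{\nu'}\rangle$ is holomorphic on $\Delta$ and equals $e^{\Phi(t_0)}$ at $t_0$. By \eqref{hadamard}, $\Phi(t_0)$ is at most the mean of $\Phi$ over $\Delta$.
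\end{proof}

We will use the following standard facts; see \cite[Chapters III and IV]{H}. Let $u_j$ be plurisubharmonic and locally uniformly bounded above on a domain. Then either $u_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a plurisubharmonic function $u$. If $u_j\to u$ in $L^1_{loc}$, then
\begin{enumerate}
\item[(a)] (Hartogs) $\limsup u_j(x_j)\le u(x)$ whenever $x_j\to x$;
\item[(b)] (Cartan) in one variable, $\limsup u_j=u$ outside a polar set.
\end{enumerate}

Now let $S$ be a connected complex manifold, exhausted by increasing open sets $S_j$. Let $F_j\in A^2(S_j)$ with $\|F_j\|\le1$, and let $t_j\to\infty$. In any chart, $t_j^{-1}\log|F_j|$ is plurisubharmonic and locally at most $O(1/t_j)$, and a change of chart alters it by $O(1/t_j)$. Hence along a subsequence
\begin{equation}\label{limitform}
t_j^{-1}\log|F_j|\to u,
\end{equation}
where either $u\equiv-\infty$ and the convergence is locally uniform, or $u\le0$ is a plurisubharmonic {\it function} on $S$ and the convergence is in $L^1_{loc}$.

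\begin{lem}\label{threesphere}
Let $S,S_j$ be as above and let $O,O'\Subset S$ be nonempty open sets. Suppose every plurisubharmonic $u\le0$ on $S$ with $u\le-1$ on $O$ satisfies $u\le-1$ on $\ol{O'}$. Then for each $0<\eta<1$ there is $j_0$ such that
$$
\|F\|_{O'}\le j_0\,\|F\|_O^{1-\eta}\,\|F\|_{S_j}^{\eta}\qquad\text{for all }j\ge j_0,\ F\in A^2(S_j).
$$
\end{lem}

\begin{proof}
It suffices to find $j_0$ for which this holds with $j=j_0$. If there is none, then for all large $j$ there is $F_j\in A^2(S_j)$ of norm $1$ with $1\ge\|F_j\|_{O'}>j\|F_j\|_O^{1-\eta}$. Write $\|F_j\|_O=e^{-t_j}$. Since $O$ and $O'$ lie in one component of $S_j$ for large $j$, the number $t_j$ is finite, and $t_j\to\infty$. The limit $u$ in \eqref{limitform} is at most $-1$ on $O$, and hence on $\ol{O'}$. By (a), $\|F_j\|_{O'}\le e^{-(1-o(1))t_j}$ along the subsequence, which is a contradiction.
\end{proof}

\begin{lem}\label{patch}
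Let a domain $Q\subset\C^d$ be the union of finitely many domains $Q_\beta$, and let $a_j^\beta\ge0$ be plurisuperharmonic on $Q_\beta$. Suppose that for all $\beta,\beta'$, all $p\in Q_\beta\cap Q_{\beta'}$ and all $\eta>0$,
\begin{equation}\label{comparable}
a_j^{\beta}(p)\ge(1-\eta)a_j^{\beta'}(p)-\eta\qquad\text{for all large }j.
\end{equation}
Then there is a plurisuperharmonic $a\ge0$ on $Q$ such that along a subsequence $a_j^\beta\to a$ in $L^1_{loc}(Q_\beta)$ for every $\beta$. Here we allow $a\equiv\infty$, in which case the convergence is locally uniform.
\end{lem}

\begin{proof}
Pass to a subsequence such that each $a_j^\beta$ converges to some $a^\beta$, in the stated sense and also almost everywhere. By \eqref{comparable}, $a^\beta=a^{\beta'}$ almost everywhere on $Q_\beta\cap Q_{\beta'}$, and hence everywhere on it.
\end{proof}

We end the section with two lemmas on potential theory in the plane; see \cite{R} for the background.

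\begin{lem}\label{harnack}
If $\mu$ is $M$-regular and $u\ge0$ is superharmonic on $D(1)$, then $\int u\,d\mu\le C_Mu(w)$ for all $|w|\le1/2$, where $C_M$ depends only on $M$.
\end{lem}

\begin{proof}
By the Riesz decomposition and Harnack's inequality, it suffices to consider the Green function of $D(1)$ with pole $w_0$. If $|w_0|\ge3/4$, use Harnack's inequality on $D(3/4)$. If $|w_0|<3/4$, the integral is at most $M+\log2$, while the Green function is bounded below on $\ol D(1/2)$ by a positive absolute constant.
\end{proof}

\begin{lem}\label{green}
Let $Y$ and $\lambda=\lambda(w)$ be as in \eqref{robin}, and let $G_w$ be the component of $Y_w$ containing $0$.
\begin{enumerate}
\item[(i)] If $\lambda<\infty$, there is a harmonic function $h$ on $Y_w$ such that for all $|z_0|\le1$ we have $h(z_0)\le\lambda+2$ and $|z-z_0|<e^{h(z)}$ on $Y_w$.
\item[(ii)] If $v\le0$ is subharmonic on $G_w$ and $v\le-c\le0$ on $\ol D(1)$, then $v\le-(1-5/\lambda)c$ on $D(5)$.
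\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda=\infty$, then $\C\setminus Y_w$ is polar and $v$ is constant. Otherwise let $\omega$ be the equilibrium measure of the compact set in \eqref{robin}, which lies in $\ol D(1/6)$, and put
$$
H(z)=\lambda+\int\log|1-z\xi|\,d\omega(\xi).
$$
Then $H$ is harmonic on $Y_w$. By Frostman's theorem $g=H-\log|z|$ is nonnegative, and on $G_w$ it is the Green function with pole $0$. On $\ol D(1)$ we have $0<H\le\lambda+\log(7/6)$. Thus $e^H\ge\max(1,|z|)$, and $h=H+\log3$ satisfies (i).

We have $g\le\lambda+1$ on $|z|=1$, and $g\ge\lambda-\log30\ge\lambda-4$ on $1\le|z|\le5$. Also $g$ is bounded on $G_w\setminus\ol D(1)$ and tends to $0$ on $\partial G_w$ outside a polar set. By the extended maximum principle, $v\le-cg/(\lambda+1)$ on $G_w\setminus\ol D(1)$. This gives (ii).
\end{proof}

\section{Limit exponents}

In this section we prove Theorem \ref{s1t3}. We write $\pi=(w,z)$ and let $B$ be the unit ball of $\C^m$. Note that $\lambda_0\ge\log6>1$. Let $\sigma$ be the normalized area measure on the annulus $\{1/2\le|z|\le1\}$, and let
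$$
P=\ol D(1/2)\times\ol D(1),\qquad Q=D(1)\times D(5).
$$
Apply Lemma \ref{harnack} in $w$ and then, after scaling, in $z$. This gives $C_1=C_1(M)$ such that every plurisuperharmonic $a\ge0$ on $Q$ satisfies
\begin{equation}\label{harnack2}
\iint a\,d\mu'(w)\,d\sigma(z)\le C_1\inf_Pa.
\end{equation}
Fix an integer $A$, depending only on $M$, and put $L=(2A)^m$, where
\begin{equation}\label{choiceA}
\tfrac12(A-2)>C_M(C_1+4).
\end{equation}
We will assume throughout the section that
\begin{equation}\label{assume}
\Lambda\ge60AL\lambda_0
\end{equation}
and derive a contradiction.

The map $\pi$ need not have a section over $Q$, so we work with many small charts. For $\e>0$, consider the open squares of side $2\e$ centered at the points of $\e\mathbb Z^2\subset\C$, with sides parallel to the axes. Let $U_i$ be those which meet $\ol D(1)$, and let $V_1,\dots,V_\ell$ be those which meet $\ol D(5)$. Let $U_i^+,V_l^+$ be the concentric squares of side $4\e$. Every $z\in\ol D(5)$ lies in at most four $V_l$. Choosing a nearest center, we get a Borel function $l(z)$ such that $V_{l(z)}$ contains the disc of radius $\e/2$ about $z$.

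By compactness we can fix $\e$ so small that $V_l^+\subset D(6)$ and there are open holomorphic embeddings
$$
\phi_{il}:U_i^+\times V_l^+\times2B\to X,\qquad\pi\circ\phi_{il}(w,z,x)=(w,z),
$$
with relatively compact images. We have no control of $\e$, and it will not enter the final constants. Let $K_1\subset K_2\subset\cdots$ be relatively compact Stein open sets which exhaust $X$ and contain these images.

The charts define restriction operators on fibres and on slices:
\begin{align*}
R^{il}_{j,p}&:A^2(K_j\cap\pi^{-1}(p))\to A^2(B),&&p\in U_i^+\times V_l^+,\\
T^i_{j,w}&:A^2(K_j\cap\pi^{-1}(\{w\}\times\C))\to\bigoplus_lA^2((V_l\cap D(2))\times B),&&w\in U_i^+.
\end{align*}
We include a factor $\ell^{-1/2}$ in $T^i_{j,w}$, so that all these operators have norm at most $1$. Define the {\it fibre exponents} and the {\it slice exponents} by
$$
a^{il}_{j,N}(p)=-\frac1N\sum_{\nu\le N}\log s_\nu(R^{il}_{j,p}),\qquad
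b^i_{j,n}(w)=-\frac1n\sum_{\nu\le n}\log s_\nu(T^i_{j,w}).
$$
They are nonnegative, and plurisuperharmonic by Lemma \ref{variation}. They are finite, because a connected Stein manifold of positive dimension has infinitely many independent holomorphic forms of top degree. Let
$$
\alpha_{j,N}=\inf\{a^{il}_{j,N}(p):\ p\in(U_i\times V_l)\cap P,\ \text{all } i,l\}.
$$

\begin{lem}\label{doubling}
We have $\alpha_{j,N}\ge N^{1/m}/3$. For every $j$ there is $N_j\ge j$ such that $\alpha_{j,LN_j}\ge A\alpha_{j,N_j}$.
\end{lem}

\begin{proof}
The operator $R^{il}_{j,p}$ is a contraction followed by the restriction $A^2(2B)\to A^2(B)$. A monomial of degree $d$ is a singular vector of the latter, with singular value $2^{-d-m}$, and there are at most $(d+1)^m$ monomials of degree at most $d$. Hence $s_\nu(R^{il}_{j,p})\le2^{-\nu^{1/m}}$, and the first statement follows. If the second were false, then for all $r$ we would have $(2A)^r/3\le\alpha_{j,L^rj}\le A^r\alpha_{j,j}$, which is impossible.
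\end{proof}

From now on put
$$
\alpha_j=\alpha_{j,N_j},\qquad k_j=\lceil\alpha_j/\lambda_0\rceil,\qquad n_j=k_jN_j,
$$
$$
a^{il}_j=\alpha_j^{-1}a^{il}_{j,N_j},\qquad b^i_j=\alpha_j^{-1}b^i_{j,n_j}.
$$
By Lemma \ref{doubling}, $\alpha_j\to\infty$ and
\begin{equation}\label{logn}
\log n_j=o(\alpha_j).
\end{equation}

For $|w|\le1$ let $S_w=\pi^{-1}(\{w\}\times G_w)$. This is a connected manifold. Since the fibres of $\pi$ are Liouville and $\pi$ has local sections,
\begin{equation}\label{descent}
\begin{gathered}
\text{every plurisubharmonic }u\le0\text{ on }S_w\text{ has the form }u=v(z),\\
\text{with }v\text{ subharmonic on }G_w.
\end{gathered}
\end{equation}

\begin{lem}\label{limits}
After passing to a subsequence, the $a_j^{il}$ converge to a plurisuperharmonic function $a\ge0$ on $Q$, and the $b_j^i$ converge to a superharmonic function $b\ge0$ on $D(1)$, in the sense of Lemma \ref{patch}. Moreover $\inf_Pa\le1$.
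\end{lem}

\begin{proof}
We verify \eqref{comparable}. On a fibre, the hypothesis of Lemma \ref{threesphere} holds for any $O,O'$ by the Liouville property. On $S_w$, let $O$ and $O'$ be the images of the sets $(V_l\cap D(2))\times B$, for all $l$, under the charts with indices $i$ and $i'$ respectively. If $u=v(z)$ is at most $-1$ on $O$, then $v\le-1$ on $D(2)$. Since a disc is not thin at its boundary points, $v\le-1$ on $\ol D(2)$. So the hypothesis holds here too.

In both cases, Lemma \ref{threesphere} and the min-max principle show that the singular values for two choices of charts satisfy $s_\nu'\le Cs_\nu^{1-\eta}$ for all $\nu$ and all large $j$. The constant $C$ depends on the point and on $\eta$, but not on $\nu$ or $j$. Since $\alpha_j\to\infty$, we get \eqref{comparable}, and Lemma \ref{patch} applies.

Finally, along a further subsequence there are fixed $i,l$ and points $p_j\in(U_i\times V_l)\cap P$ with $p_j\to p$ and $a_j^{il}(p_j)\to1$. By (a), $a(p)\le1$.
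\end{proof}

We first show that a slice with a small Robin constant carries many forms.

\begin{lem}\label{upper}
There is $w\in\ol D(1/2)$ with $b(w)\le C_1+4$.
\end{lem}

\begin{proof}
On $U_i^+\cap D(1)$, the superharmonic functions
$$
\bar a^i_j(w)=\int a_j^{i\,l(z)}(w,z)\,d\sigma(z)
$$
converge in $L^1_{loc}$ to $\bar a(w)=\int a(w,z)\,d\sigma(z)$. By \eqref{harnack2} and Lemma \ref{limits}, $\int\bar a\,d\mu'\le C_1$. Hence by (b) we can fix $i$ and $w\in U_i\cap\ol D(1/2)$ with
\begin{equation}\label{goodw}
\lambda(w)\le\lambda_0,\qquad\liminf_j\bar a_j^i(w)\le C_1.
\end{equation}

Fix $j$, and write $\alpha,k,N,n$ for $\alpha_j,k_j,N_j,n_j$. Since $\sigma$ is rotation invariant, there is $\zeta$ with $1/2\le|\zeta|\le1$ such that the roots $z_1,\dots,z_k$ of $q(z)=z^k-\zeta^k$ satisfy
\begin{equation}\label{nodes}
\frac1k\sum_{t=1}^ka_{j,N}^{i\,l(z_t)}(w,z_t)\le\alpha\,\bar a^i_j(w).
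\end{equation}
For each $t$, let $s_{t,1},\dots,s_{t,N}$ be the first singular values of $R^{i\,l(z_t)}_{j,(w,z_t)}$. Choose orthonormal systems $f_{t,\nu}$ and $e_{t,\nu}$ such that this operator takes $f_{t,\nu}$ to $s_{t,\nu}e_{t,\nu}$.

Let $h$ be as in Lemma \ref{green}(i). Apply Proposition \ref{OT} on the slice of $K_j$ over $w$, with the function $z-z_t$ and the weight $\psi=-2(k-1)h$, to extend $f_{t,\nu}$. Multiply the extension by $q(z)/(z-z_t)$, whose modulus is at most $e^{(k-1)h}$. We obtain a form $F_{t,\nu}$ on the slice with
$$
\|F_{t,\nu}\|\le\sqrt\pi\,e^{kh(z_t)}\le\sqrt\pi\,e^{k(\lambda_0+2)}.
$$
It equals $q'(z_t)\,dz\wedge f_{t,\nu}$ on the fibre over $z_t$, and it vanishes on the fibres over the other roots.

On the target of $T^i_{j,w}$, consider the functionals
$$
\xi_{t,\nu}\big((g_l)_l\big)=\ell^{1/2}\,\langle g_{l(z_t)}(z_t,\cdot),e_{t,\nu}\rangle .
$$
By the mean value inequality their norms are bounded independently of $j$. The $n\times n$ matrix $\xi_{t',\nu'}(T^i_{j,w}F_{t,\nu})$ is diagonal with entries $q'(z_t)s_{t,\nu}$, and $|q'(z_t)|\ge2^{-k}$. By \eqref{hadamard} and \eqref{nodes},
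$$
b^i_{j,n}(w)\le\alpha\,\bar a^i_j(w)+k(\lambda_0+3)+C
$$
with $C$ independent of $j$. Since $k_j(\lambda_0+3)/\alpha_j\to1+3/\lambda_0\le4$, it follows from (a) and \eqref{goodw} that $b(w)\le\liminf b^i_j(w)\le C_1+4$.
\end{proof}

Next we show that a slice with a large Robin constant carries few forms.

\begin{lem}\label{lower}
If $w\in U_i\cap\ol D(1/2)$ and $\lambda(w)\ge\Lambda$, then
$$
\liminf_jb_j^i(w)\ge\tfrac12(A-2).
$$
\end{lem}

\begin{proof}
Let $r_j=\lfloor n_j/2\rfloor+1$. All singular values are at most $1$, so it suffices to prove that $s_{r_j}(T^i_{j,w})<e^{-(A-2)\alpha_j}$ for all large $j$. Suppose this fails along a subsequence. We again omit the index $j$ from $\alpha,k,N,n,r$. Put
$$
d=\left\lfloor\frac{k}{8L}\right\rfloor,\qquad\kappa=\lim_j\frac d\alpha=\frac1{8L\lambda_0}.
$$

{\it Step 1: a form which is very small on $d$ fibres.}
Let $\Psi_1,\dots,\Psi_r$ be the first $r$ orthonormal singular vectors of $T^i_{j,w}$, and let $\mathcal V$ be their span. For a form $F$ on the slice, let $\|F\|_z$ be the norm of $F/dz$ on $K_j\cap\pi^{-1}(w,z)$. By Fubini's theorem, $\int\|\Psi_\nu\|_z^2\,d\sigma(z)\le1$. So there is $\zeta$ with $1/2\le|\zeta|\le1$ such that the roots $z_1,\dots,z_d$ of $q(z)=z^d-\zeta^d$ satisfy $\sum_{t,\nu}\|\Psi_\nu\|_{z_t}^2\le dr$. Hence $\|F\|_{z_t}\le\sqrt{dr}$ for every unit vector $F\in\mathcal V$.

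For each pair $(t,l)$ with $z_t\in V_l$, require that the restriction of $F/dz$ to the fibre over $z_t$ be orthogonal to the first $LN$ singular vectors of $R^{il}_{j,(w,z_t)}$. These are at most $4dLN\le n/2<r$ linear conditions, so some unit vector $F_j\in\mathcal V$ satisfies them all. By Lemma \ref{doubling},
$$
s_{LN+1}(R^{il}_{j,(w,z_t)})\le\exp(-a^{il}_{j,LN}(w,z_t))\le e^{-A\alpha}.
$$
Let $F_{j,l}(z,x)$ be the coefficient of $F_j$ in the chart $\phi_{il}(w,\cdot,\cdot)$. We then have
\begin{equation}\label{small}
\|F_{j,l}(z_t,\cdot)\|_{A^2(B)}\le\sqrt{dr}\,e^{-A\alpha}\qquad\text{whenever }z_t\in V_l,
\end{equation}
while
\begin{equation}\label{large}
\|T^i_{j,w}F_j\|\ge e^{-(A-2)\alpha}.
\end{equation}

{\it Step 2: the limit.}
Pass to a subsequence such that $|\zeta|\to\rho\in[1/2,1]$ and $\alpha^{-1}\log|F_j|\to u$ on $S_w$ as in \eqref{limitform}. By \eqref{large}, $u\not\equiv-\infty$. By \eqref{descent}, $u=v(z)$. Let
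$$
-c=\sup_{D(2)}v=\max_{\ol D(2)}v.
$$
By \eqref{large}, (a) and Lemma \ref{green}(ii),
\begin{equation}\label{vbounds}
0\le c\le A-2,\qquad v\le-c+5A/\Lambda\quad\text{on }D(5).
\end{equation}

We claim that
$$
\tilde v(z)=\max\{v(z)-\kappa\log\max(|z|,\rho),\ -(A-1)\}
$$
agrees almost everywhere on $D(5)$ with a subharmonic function. To see this, fix $l$. The function
$$
g_j(z,x)=\frac{F_{j,l}(z,x)}{q(z)}-\sum_{z_t\in V_l}\frac{F_{j,l}(z_t,x)}{q'(z_t)(z-z_t)}
$$
is holomorphic on $V_l\times\frac12B$. We have $|q'(z_t)|\ge2^{-d}$ and $\kappa\log2<1$. So by \eqref{small} and \eqref{logn}, the residues $F_{j,l}(z_t,x)/q'(z_t)$ have modulus at most $e^{-(A-1)\alpha}$ on $\frac12B$ for large $j$. It follows that the two functions
$$
\frac1\alpha\log\max\{|g_j|,e^{-(A-1)\alpha}\},\qquad\frac1\alpha\log\max\{|F_{j,l}/q|,e^{-(A-1)\alpha}\}
$$
differ by at most $\alpha^{-1}\log(1+\sum_t|z-z_t|^{-1})$. This tends to $0$ in $L^1$ by Jensen's inequality. The first function is plurisubharmonic. The second tends to $\tilde v(z)$ in $L^1_{loc}$, because $\alpha^{-1}\log|q|\to\kappa\log\max(|z|,\rho)$ in $L^1_{loc}$. This proves the claim.

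{\it Step 3: the contradiction.}
By the maximum principle, the essential supremum of $\tilde v$ on $D(2)$ is at most its essential supremum on $4<|z|<5$. With \eqref{vbounds} this gives
$$
-c-\kappa\log2\le\max\{-c+5A/\Lambda-\kappa\log4,\ -(A-1)\}.
$$
The left side exceeds $-(A-1)$, since $c\le A-2$. Hence $\kappa\log2\le5A/\Lambda$, that is, $\Lambda\le40AL\lambda_0/\log2$. This contradicts \eqref{assume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s1t3}]
By Lemma \ref{upper}, $b\not\equiv\infty$. By Lemma \ref{lower} and (b), $b\ge\frac12(A-2)$ almost everywhere for $\mu$. Lemmas \ref{harnack} and \ref{upper} now give
$$
\tfrac12(A-2)\le\int b\,d\mu\le C_M(C_1+4),
$$
contrary to \eqref{choiceA}. So \eqref{assume} is false, and the theorem holds with $C=60A(2A)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s1t2}]
Let $W_1$ be the set of $w\in W$ for which $\C\setminus Y_w$ is polar, and let $W_2=W\setminus W_1$. Given a point of $W$, affine changes in each variable move it to $0$ and arrange that $Y\supset\ol D(1)\times\ol D(6)$. Since $Y$ is open, $\lambda$ is lower semicontinuous, and $W_1\cap\ol D(1)=\{\lambda=\infty\}$.

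Suppose both $W_1$ and $W_2$ meet $\ol D(1/2)$ in nonpolar sets. Then for some $\lambda_0$, each of $\{\lambda=\infty\}$ and $\{\lambda\le\lambda_0\}$ contains a nonpolar compact subset of $\ol D(1/2)$. The equilibrium measures of these sets are $M$-regular for some $M$. This contradicts Theorem \ref{s1t3}, as $\Lambda$ may be taken arbitrarily large.

Thus exactly one of $W_1,W_2$ is polar near each point of $W$. Since $W$ is connected and $W_1$ is nonpolar, $W_2$ is polar.
\end{proof}

\section{Proof of the main theorem}

We now prove Theorem \ref{s1t1}. Let $U$ be a coordinate ball about $p$ in which $\partial Y$ is Lipschitz, and suppose that $Y\cap U$ is not pseudoconvex. We first reduce to two dimensions.

\begin{lem}\label{normal}
There is a holomorphically embedded bidisc $D(r_0)\times D(r_0)\subset U$, with coordinates $(w,z)$, such that the set $E$ of its points not in $Y$ has the following properties.
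\begin{enumerate}
\item[(i)] $0\in E$, and $\re w+|w|/4\ge|z|^2/2$ on $E$.
\item[(ii)] There are $|\theta|=1$ and $0<\gamma<1$ such that, for all $(w_1,z_1)\in E$ near $0$ and all small $\tau>0$,
$$
\{|w-w_1-\tau\theta|<\gamma\tau,\ |z-z_1|<\gamma\tau\}\subset E.
$$
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 4.1.25]{H}, since $Y\cap U$ is not pseudoconvex, it has a boundary point $x_0$ with the following property. There is a real quadratic polynomial $\varrho$ with $\varrho(x_0)=0$ and $d\varrho(x_0)\neq0$, whose Levi form is negative on some vector $e_2\in\ker\partial\varrho(x_0)$, such that $\{\varrho<0\}\subset Y\cap U$ near $x_0$. The set $\{\varrho<0\}$ contains a punctured holomorphic disc through $x_0$. By the maximum principle $x_0\notin\partial U$, and so $x_0\in\partial Y\cap U$.

Since $\partial Y$ is Lipschitz, there is an open cone $\Gamma$ such that $x+e\notin Y$ for all $x\notin Y$ near $x_0$ and all small $e\in\Gamma$. Then $d\varrho(x_0)\ge0$ on $\Gamma$, and the inequality is strict because $\Gamma$ is open. Fix $e_1\in\Gamma$. After scaling $e_2$, we have
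$$
\varrho(x_0+w_0e_1+ze_2)=\re(c_1w_0+c_2z^2)-|z|^2+O(|w_0||z|+|w_0|^2)
$$
with $c_1\ne0$. Take $w=c_1w_0+c_2z^2$ and $z$ as coordinates on this plane near $x_0$. Then $\varrho\le\re w+|w|/4-|z|^2/2$ on a small bidisc, which gives (i). The differential of the change of coordinates at $x_0$ takes $e_1$ to $(c_1,0)$. So the cone property gives (ii) with $\theta=c_1/|c_1|$.
\end{proof}

We replace $Y$ by its intersection with this bidisc, and $X$ by the preimage of the bidisc. Write $E_w=\{z:(w,z)\in E\}$, and for $\tau>0$ put
$$
\Delta^-(\tau)=\{|w+\tau|\le\tau/4\},\qquad\Delta^+(\tau)=\{|w-\tau\theta|\le\gamma\tau/4\}.
$$
Both discs lie in $D(2\tau)$. For small $\tau$, Lemma \ref{normal} gives
\begin{equation}\label{outer}
E_w=\emptyset\ \text{ for }w\in\Delta^-(\tau),\qquad E_w\subset\ol D(2\sqrt{|w|})\ \text{ for all }w,
\end{equation}
and
\begin{equation}\label{cone}
\begin{gathered}
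\text{if }(w_1,z_1)\in E\text{ and }|w_1|\le\gamma\tau/4,\text{ then}\\
\{|z-z_1|<\gamma\tau\}\subset E_w\text{ for all }w\in\Delta^+(\tau).
\end{gathered}
\end{equation}

After dividing $w$ by $4\tau$, the normalized area measures on $\Delta^\pm(\tau)$ are $M$-regular, with $M$ depending only on $\gamma$. Let $C$ be the corresponding constant of Theorem \ref{s1t3}, and fix an integer $J>8C$. For small $\delta>0$ and $0\le i\le J$, let
$$
\tau_i=(16/\gamma)^i\,\delta/\gamma,\qquad R=\delta^{-2/(3J)},\qquad\rho_i=R^i\delta.
$$
Thus $\rho_0=\delta$ and $\rho_J=\delta^{1/3}$, while $\tau_J=O(\delta)$.

\begin{lem}\label{spread}
If $\delta$ is small enough, then for $0\le i\le J$ and all $w\in\Delta^+(\tau_i)$,
$$
\capa\big(E_w\cap\ol D(\rho_i)\big)\ge e^{-8}\rho_i.
$$
\end{lem}

\begin{proof}
For $i=0$, apply \eqref{cone} to $0\in E$. Suppose the statement holds for some $i<J$. We claim that
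\begin{equation}\label{tube}
\ol D(4\tau_i)\times\{|z-z_*|\le6\rho_i\}\ \text{ meets }E\ \text{ whenever }|z_*|\le\rho_{i+1}/2.
\end{equation}

Suppose not. Then Theorem \ref{s1t3} applies in the coordinates $w/(4\tau_i)$ and $(z-z_*)/\rho_i$. For $w\in\Delta^-(\tau_i)$, the slice contains the disc of radius $r_0/(2\rho_i)$ in these coordinates, so
$$
\lambda\ge\log\frac{r_0}{2\rho_i}\ge\frac14\log\frac1\delta.
$$
For $w\in\Delta^+(\tau_i)$, the complement of the slice contains a compact subset of $\ol D(R)\setminus D(6)$ of capacity at least $e^{-8}$. Inversion multiplies distances in this set by at least $R^{-2}$, so
$$
\lambda\le2\log R+8\le\frac2J\log\frac1\delta.
$$
Theorem \ref{s1t3} gives $1/4\le2C/J$, contrary to the choice of $J$. This proves \eqref{tube}.

Let $n=\lfloor R/40\rfloor$, and apply \eqref{tube} with $z_*=20t\rho_i$ for $t=1,\dots,n$. We get points $(w_t,z_t)\in E$ with
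$$
|w_t|\le4\tau_i=\gamma\tau_{i+1}/4,\qquad|z_t-20t\rho_i|\le6\rho_i.
$$
By \eqref{cone}, for every $w\in\Delta^+(\tau_{i+1})$ the set $E_w\cap\ol D(\rho_{i+1})$ contains the $n$ circles $|z-z_t|=\delta/2$. The circles with indices $t\ne t'$ are at distance at least $\rho_i|t-t'|$ from each other. Let $\omega$ be the normalized arc length on their union. For small $\delta$,
\begin{align*}
\iint\log\frac{\rho_{i+1}}{|z-z'|}\,d\omega(z)\,d\omega(z')
&\le\frac1n\log\frac{2\rho_{i+1}}\delta+\frac1{n^2}\sum_{t\ne t'}\log\frac R{|t-t'|}\\
&\le1+\log80+2<8.
\end{align*}
Here we used that $n$ grows like a power of $1/\delta$, that $R\le80n$, and that $\sum_{t\le n}\log(n/t)\le n$. Hence the capacity is at least $e^{-8}\rho_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s1t1}]
Let $w\in\Delta^+(\tau_J)$. By Lemma \ref{spread}, $\capa E_w\ge e^{-8}\delta^{1/3}$. By \eqref{outer}, $\capa E_w\le2\sqrt{2\tau_J}=O(\delta^{1/2})$. These are incompatible as $\delta\to0$. Hence the original set $Y\cap U$ is pseudoconvex, and therefore Stein.
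\end{proof}

\begin{proof}[Proof of Corollary \ref{s1c1}]
The projection $Y\times\C\to Y$ shows that (i) implies the other conditions. An Oka map is a submersion and a topological fibration, and its fibres are Oka manifolds \cite{La,FL}. If it is a homotopy equivalence, it is surjective and its fibres are connected. So each of (ii), (iii) and (iv) provides a Liouville fibration over $Y$ with Stein total space. By Theorem \ref{s1t1}, $Y$ is locally Stein. A locally Stein domain in a Stein manifold is Stein by Docquier--Grauert \cite{DG}.
\end{proof}

\end{document}
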